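\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\enspace}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Gfd}{Gfd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\coker}{coker}
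\DeclareMathOperator{\wGgldim}{wGgldim}
\DeclareMathOperator{\wgldim}{wgldim}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sub}{\mathrm{(Sub)}}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.4em}

\title[Overrings and flat dimensions]{An overring characterization of\protect\\
flat and weak Gorenstein global dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
We show that the overrings of an integral domain detect the flat
dimension of every module. It follows that the weak Gorenstein global
dimension of a domain other than a field is one more than the supremum
of the Gorenstein flat dimensions of its overrings. In dimension one this
is Kim's characterization of Gorenstein Pr\"ufer domains, in which
Gorenstein flatness can now be weakened to the vanishing of the first Tor
against injective modules. The results extend to rings with zero divisors.
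They rest on a statement about arbitrary commutative algebras: if
tensoring with a module preserves the inclusion of every subalgebra, then
it preserves the inclusion of every submodule containing the identity.
Finite-type overrings suffice in all these tests, but their number of
generators cannot be bounded. For each $r$ we construct a noncoherent
one-dimensional local domain over which every overring with $r$ algebra
generators is Gorenstein flat.
\end{abstract}
\maketitle

\section{Introduction}

Richman \cite{Richman} proved that a domain is Pr\"ufer exactly when its
overrings are flat, and Griffin \cite{Griffin} extended this to rings with
zero divisors. Since Pr\"ufer domains are the domains of weak global
dimension at most one, Richman's theorem says that overrings recognize
the first nontrivial value of a homological invariant. One may ask whether
they recognize its other values, and whether they do the same for its
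Gorenstein counterpart $\wGgldim R=\sup_M\Gfd_RM$.

The Gorenstein question has been answered in dimension one. Gorenstein
Pr\"ufer domains were described ideal-theoretically by Qiao and Wang
\cite{QW}, and Hu, Lim, and Zhou \cite[Corollary~2.4]{HLZ} showed that
they are precisely the domains with $\wGgldim R\le1$. Answering a question
in \cite[Section~9, Problem~13]{GKL}, Kim \cite[Theorem~A]{Kim} recently
proved that a domain is Gorenstein Pr\"ufer if and only if its overrings,
or just its finite-type overrings, are Gorenstein flat. His proof uses
the duality theory of finitely generated Gorenstein flat modules, which
makes the relevant conductors finitely generated.

We obtain the characterization in every dimension, from a test that
applies to one module and one Tor degree at a time.

\begin{theoremA}
Let $R$ be an integral domain and let $n\ge0$.
\begin{enumerate}
\item An $R$-module $M$ is flat if and only if $M\otimes_RT$ is
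torsion-free for every finite-type overring $T$. It satisfies
$\fd_RM\le n+1$ if and only if $\Tor^R_{n+1}(M,T)=0$ for every such $T$.
\item The following are equivalent: $\wGgldim R\le n+1$; every overring
$T$ has $\Gfd_RT\le n$; and $\Tor^R_{n+1}(E,T)=0$ for every injective
module $E$ and every finite-type overring $T$.
\item If $R$ is not a field, then
\[
 \wGgldim R=1+\sup_T\Gfd_RT,\qquad \wgldim R=1+\sup_T\fd_RT,
\]
where $T$ may range over all overrings or over those of finite type.
\end{enumerate}
\end{theoremA}

For $n=0$, part (ii) contains Kim's theorem and weakens its hypothesis:
no complete resolution of $T$ is assumed, and only $\Tor_1$ is tested.
The restriction to domains can also be removed. For any commutative ring
$R$, Theorem~\ref{thm:regular} shows that all overrings have Gorenstein
flat dimension at most $n$ if and only if $\wGgldim(R/aR)\le n$ for every
regular nonunit $a$. The case $n=0$ is a Gorenstein analogue of Griffin's
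theorem. These results come from the following statement, which involves
no finiteness or flatness assumption.

\begin{theoremB}
Let $R$ be a commutative ring, $A$ a commutative $R$-algebra, and $L$ an
$R$-module. If $L\otimes_RT\to L\otimes_RA$ is injective for every
finitely generated subalgebra $T\subseteq A$, then
$L\otimes_RN\to L\otimes_RA$ is injective for every $R$-submodule
$N\subseteq A$ containing $1$.
\end{theoremB}

The flatness criterion in Theorem~A(i) is related to the descent and
valuative criteria of Raynaud and Gruson over Noetherian rings
\cite[Seconde partie, \S1.2]{RG}, and to the torsion-freeness tests of
Epstein and Shapiro \cite{ES}, whose test modules include all finitely
generated ideals. We prove Theorem~B first for integral algebras. That
step takes two devices from \cite[Lemmas~2.7 and~3.2]{Kim}: conductors are
radical in the seminormal case, and ideals modulo a conductor give
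intermediate rings. The general case follows by an induction that removes
one generator at a time on a chart of a blowup.

In Richman's theorem it is enough to test the simple overrings $R[x]$.
The natural remaining question is whether simple overrings, or overrings
with some fixed number of generators, also suffice in Kim's theorem.
They do not.

\begin{theoremC}
For every $r\ge1$ there is a one-dimensional local domain $R$ such that
$R[x_1,\ldots,x_r]$ is Gorenstein flat over $R$ for all
$x_1,\ldots,x_r\in\Frac R$, and every ideal with at most $r+1$ generators
is totally reflexive, but $R$ is not coherent. In particular, $R$ is not
Gorenstein Pr\"ufer.
\end{theoremC}

Section~\ref{sec:subalgebras} proves Theorem~B.
Section~\ref{sec:dimensions} deduces the dimension tests for arbitrary
commutative rings, and with them Theorem~A.
Section~\ref{sec:bounded} constructs the domains of Theorem~C.

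\section{Subalgebras and relative purity}\label{sec:subalgebras}

In this section a ring $R$ and an $R$-module $L$ are fixed. After
collecting the formal properties of inclusions preserved by $L\otimes_R-$,
we treat integral algebras and then arbitrary ones.

\subsection{Conventions and closure properties}

Rings and algebras are commutative and have an identity. When $A$ is an
$R$-algebra, the letter $R$ stands for $R\cdot1\subseteq A$ in expressions
such as $R+J$ and $A/R$. Products of submodules of $A$ are formed in $A$,
and $(N:_Ay)=\{f\in A:yf\in N\}$.

\begin{definition}
A submodule $W$ of an $R$-module $Y$ is \emph{$L$-pure} in $Y$ if
$L\otimes_RW\to L\otimes_RY$ is injective. We denote by $\PP$ the class of
modules all of whose submodules are $L$-pure. An $R$-algebra $A$
\emph{satisfies $\Sub$} if every $R$-subalgebra is $L$-pure in $A$.
\end{definition}

A directed union of $L$-pure submodules is $L$-pure, so the hypothesis of
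Theorem~B is equivalent to $\Sub$. The next two lemmas are standard facts
about relative flatness; compare \cite[\S19]{AF}.

\begin{lemma}\label{lem:pure}
Let $W$ and $W'$ be submodules of $Y$.
\begin{enumerate}
\item Suppose $W\subseteq W'$. If $W$ is $L$-pure in $Y$, then it is
$L$-pure in $W'$. The converse holds when $W'$ is $L$-pure in $Y$.
\item If $W\subseteq W'$ and $W'$ is $L$-pure in $Y$, then $W'/W$ is
$L$-pure in $Y/W$.
\item If $W\cap W'$ is $L$-pure in $Y$ and $(W+W')/W'$ is $L$-pure in
$Y/W'$, then $W$ is $L$-pure in $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is clear. In (ii), the modules $L\otimes(W'/W)$ and
$L\otimes(Y/W)$ are the quotients of $L\otimes W'\subseteq L\otimes Y$ by
the same submodule. For (iii), let $\xi\in L\otimes W$ vanish in
$L\otimes Y$. By the second hypothesis it vanishes in
$L\otimes(W/(W\cap W'))$. Hence it is the image of an element of
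$L\otimes(W\cap W')$, and this element is zero by the first hypothesis.
\end{proof}

The class $\PP$ need not be closed under all extensions, but it is closed
under the $L$-pure ones.

\begin{lemma}\label{lem:class}
The class $\PP$ is closed under submodules, quotients, and directed
unions. If $W'$ is $L$-pure in $Y$ and $W',Y/W'\in\PP$, then $Y\in\PP$.
If $\mathfrak c$ is an ideal with $R/\mathfrak c\in\PP$, then every module
annihilated by $\mathfrak c$ belongs to $\PP$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:pure} gives the assertions on submodules, quotients, and
extensions. If $Y=\bigcup Y_\alpha$ is a directed union, an inclusion
$W\subseteq Y$ is the direct limit of the inclusions
$W\cap Y_\alpha\subseteq Y_\alpha$, which settles directed unions.
Consequently $\PP$ is closed under direct sums, and the last assertion
follows by taking quotients of free $R/\mathfrak c$-modules.
\end{proof}

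Our first members of $\PP$ come from pairs of subalgebras between which
every submodule is a ring.

\begin{lemma}\label{lem:square}
Let $A$ satisfy $\Sub$. If $J\subseteq A$ is a submodule with
$J^2\subseteq J$, then $(R+J)/(R+J^2)\in\PP$. In particular,
\[
 A/\bigl((R:_Ay)+yA\bigr)\in\PP\qquad\text{for every }y\in A.
\]
\end{lemma}
\begin{proof}
A submodule $M$ with $R+J^2\subseteq M\subseteq R+J$ equals $R+(M\cap J)$
and is therefore a subalgebra. Parts (i) and (ii) of
Lemma~\ref{lem:pure} give the first assertion. For the second, take
$J=yA$. Multiplication by $y$ maps $A$ onto $(R+yA)/(R+y^2A)$, and the
kernel is $(R:_Ay)+yA$.
\end{proof}

\subsection{Integral algebras}

An integral element of least degree gives a quotient that is free modulo
its conductor. The conductor does not have to be finitely generated.

\begin{proposition}\label{prop:integral}
Let $A$ be an integral $R$-algebra satisfying $\Sub$. Then $A/R\in\PP$,
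and every submodule containing $1$ is $L$-pure in $A$.
\end{proposition}
\begin{proof}
Since $R$ is $L$-pure in $A$, the second assertion follows from the first
by Lemma~\ref{lem:pure}(iii). By Zorn's lemma there is a subalgebra $T$
maximal subject to $T/R\in\PP$. If $T'\supseteq T$ is a subalgebra, then
$T/R$ is $L$-pure in $T'/R$. Lemma~\ref{lem:class} and maximality thus
show that, for every ideal $\mathfrak c$ of $R$,
\begin{equation}\label{eq:maximal}
 R/\mathfrak c\in\PP\ \text{ and }\ \mathfrak cT'\subseteq T
 \quad\Longrightarrow\quad T'=T.
\end{equation}
We prove that $T=A$.

\step{Step 1: seminormality.}Let $z\in A$ satisfy $z^2,z^3\in T$, and put
$J=zR[z]$. Then $R+J^2\subseteq T$, so the cyclic module $(T+Rz)/T$ is a
quotient of $(R+J)/(R+J^2)$ and belongs to $\PP$. Its annihilator
multiplies the subalgebra $T+Tz$ into $T$. Hence $z\in T$ by
\eqref{eq:maximal}.

It follows that $z\in T$ whenever $z^j\in T$ for all large $j$. Indeed, if
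this holds for all $j\ge m$, where $m\ge2$, the preceding paragraph applies
to $z^{m-1}$ and lowers $m$ by one.

\step{Step 2: an element of least degree.}Suppose $T\ne A$. Let $d\ge2$ be
the least degree of a monic polynomial over $T$ with a root in
$A\setminus T$. Let $x$ be any such root, and put
$C=\{t\in T:tT[x]\subseteq T\}$.

If $t\in T$ and $tx\in T$, then $t\in C$. For in this case
$t^{d-1}T[x]\subseteq T$, so all large powers of any element of $tT[x]$
lie in $T$, and Step~1 applies. More generally, for $t_i\in T$ and $j<d$,
\begin{equation}\label{eq:free}
 t_1x+\cdots+t_jx^j\in T\quad\Longrightarrow\quad t_1,\ldots,t_j\in C.
\end{equation}
Multiplication by $t_j^{j-1}$ shows that $t_jx$ is a root of a monic
polynomial of degree $j$ over $T$. Thus $t_jx\in T$ and $t_j\in C$.
Now remove the term $t_jx^j\in T$ and use induction on $j$.

\step{Step 3: coefficients in $R$.}Let $\mathfrak f$ be the ideal of
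elements of $R$ that multiply the coefficients of the equation of $x$
into $R$. Then $R/\mathfrak f$ embeds in $(T/R)^d$ and so belongs to
$\PP$. By \eqref{eq:maximal} some $f\in\mathfrak f$ does not lie in $C$,
and then $fx\notin T$ by Step~2. The element $fx$ satisfies a monic
equation of degree $d$ over $R$. Replacing $x$ by $fx$, and $C$ by the new
conductor, we may assume that $x$ itself does.

\step{Step 4: ideals modulo the conductor.}Let $\mathfrak c$ be the
contraction of $C$ to $R$, and put $T_0=T\cap R[x]$. By \eqref{eq:free},
the classes of $x,\ldots,x^{d-1}$ give an isomorphism
$R[x]/T_0\cong(R/\mathfrak c)^{d-1}$. For every ideal
$I\supseteq\mathfrak c$, the subalgebra $T_0+IR[x]$ corresponds to
$(I/\mathfrak c)^{d-1}$. Hence $I/\mathfrak c$ is $L$-pure in
$R/\mathfrak c$, so $R/\mathfrak c\in\PP$. As
$\mathfrak cT[x]\subseteq T$, this contradicts \eqref{eq:maximal}.
\end{proof}

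\subsection{Removing a generator}

For the induction we must allow submodules that are integral over a
finitely generated one. The following form of the statement does this.

\begin{proposition}\label{prop:reduction}
Let $A$ satisfy $\Sub$, and let
$N_1=R+Rx_1+\cdots+Rx_m\subseteq N\subseteq A$ be submodules. Suppose that
$NP\subseteq N_1P$ for a finitely generated submodule $P\subseteq A$
containing $1$. Then $N$ is $L$-pure in $A$.
\end{proposition}
\begin{proof}
We use induction on $m$. If $m=0$, the determinant trick places $N$ in the
integral closure of $R$ in $A$. That subalgebra is $L$-pure in $A$ and
satisfies $\Sub$, so Proposition~\ref{prop:integral} applies. Let $m\ge1$,
and put $y=x_m$ and $N_0=R+Rx_1+\cdots+Rx_{m-1}$.

\step{Step 1: the chart on which $y$ generates.}In the localization $A_y$,
which may be zero, form
\[
 S=R[y^{-1}N_0],\qquad \mathfrak j=y^{-1}N_0S,\qquad \widetilde P=SP.
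\]
Then $\mathfrak j$ is an ideal of $S$ with $S=R+\mathfrak j$, and
$y^{-1}\in S$. Also $\widetilde P$ is a finitely generated $S$-module
containing $1$, and $N_1\widetilde P=y\widetilde P$. Define
\begin{gather*}
 T=\{f\in A:f\widetilde P\subseteq\widetilde P\},\qquad
 J=\{f\in A:f\widetilde P\subseteq\mathfrak j\widetilde P\},\\
 U=\{f\in A:f\widetilde P\subseteq N_0\widetilde P\}.
\end{gather*}
Thus $T$ is a subalgebra of $A$ and $J$ is an ideal of $T$. From
$N_0\widetilde P=y\mathfrak j\widetilde P$, $y^{-1}\in S$, and $1\in N_0$
we obtain
\begin{equation}\label{eq:chart}
 (U:_Ay)=J,\qquad (R:_Ay)\subseteq T\subseteq U,\qquad N_0\subseteq U.
\end{equation}

\step{Step 2: an integral quotient.}By the determinant trick, the image in
$A_y$ of any $f\in T$ is a root of a monic polynomial over $S$. Write this
polynomial as $\chi_0+\chi_1$, with $\chi_0\in R[X]$ monic and
$\chi_1\in\mathfrak j[X]$. Then
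$\chi_0(f)\widetilde P=\chi_1(f)\widetilde P\subseteq
\mathfrak j\widetilde P$, that is, $\chi_0(f)\in J$. So $T/J$ is integral
over $R$. It satisfies $\Sub$ and is $L$-pure in $A/J$ by
Lemma~\ref{lem:pure}.

Put $M=((N+U):_Ay)$. It contains $R+J$, and it lies in $T$ because
$(N+U)\widetilde P\subseteq N_1\widetilde P=y\widetilde P$.
Proposition~\ref{prop:integral} shows that $M/J$ is $L$-pure in $T/J$,
hence in $A/J$.

\step{Step 3: the image of $N$ modulo $U$.}Put $W=(N+U)/U$ and
$W'=(U+yA)/U$. By \eqref{eq:chart} and Lemma~\ref{lem:square}, the
subalgebra $T+yA$ satisfies $A/(T+yA)\in\PP$. The submodule $U+yA$
contains this subalgebra. It is therefore $L$-pure in $A$ by
Lemma~\ref{lem:pure}(iii), and $A/(U+yA)\in\PP$. Thus $W'$ is $L$-pure in
$A/U$, with quotient in $\PP$.

Multiplication by $y$ is an isomorphism $A/J\to W'$ that carries $M/J$
onto $W\cap W'$. By Step~2, $W\cap W'$ is $L$-pure in $W'$, hence in
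$A/U$. Lemma~\ref{lem:pure}(iii) now shows that $W$ is $L$-pure in $A/U$.

\step{Step 4: the intersection of $N$ with $U$.}Let $f\in N\cap U$. In
$A_y$ we have $fP\subseteq N_0SP$, and $S$ is the increasing union of the
modules $y^{-k}N_1^k$. Since $P$ is finitely generated, clearing
denominators and multiplying by a further power of $y$ gives
\[
 y^kfP\subseteq N_0N_1^kP\quad\text{in }A\text{ for all large }k.
\]
We also have $N_1^k=Ry^k+N_0N_1^{k-1}$ and $fP\subseteq N_1P$. With
$P_k=N_1^kP$, these relations give $fP_k\subseteq N_0P_k$. Hence $N\cap U$
is the increasing union of the submodules
\[
 \{f\in N\cap U:fP_k\subseteq N_0P_k\}.
\]
Each contains $N_0$ and is $L$-pure in $A$ by the induction hypothesis.
So $N\cap U$ is $L$-pure in $A$. Step~3 and Lemma~\ref{lem:pure}(iii)
complete the induction.
\end{proof}

\begin{proof}[Proof of Theorem B]
For finitely generated $N$, apply Proposition~\ref{prop:reduction} with
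$N_1=N$ and $P=R$. The general case follows by taking a directed union.
\end{proof}

\section{Flat dimensions and the overring characterization}
\label{sec:dimensions}

We apply Theorem~B to the total quotient ring $Q$ of an arbitrary ring
$R$. An \emph{overring} is an $R$-subalgebra of $Q$, and it is of
\emph{finite type} if it is finitely generated as an algebra. An element
is \emph{regular} if it is not a zero divisor, and an ideal is
\emph{regular} if it contains such an element. A module $Y$ is
\emph{torsion} if $Y\otimes_RQ=0$, and \emph{torsion-free} if
$Y\to Y\otimes_RQ$ is injective.

\subsection{The flat dimension of a module}

For $n\ge1$ and an overring $T$, the module $\Tor_n^R(M,T)$ is torsion, so
it is torsion-free only when it vanishes. This lets us treat flatness and
positive flat dimensions together.

\begin{theorem}\label{thm:tor}
Let $R$ be a ring, $M$ an $R$-module, and $n\ge0$. The following are
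equivalent:
\begin{enumerate}
\item $\Tor_n^R(M,T)$ is torsion-free for every finite-type overring $T$;
\item $\Tor_i^R(M,Y)=0$ for every $i>n$ and every torsion module $Y$.
\end{enumerate}
Moreover, $\fd_RM\le n$ if and only if these conditions hold and
$\Tor_{n+1}^R(M,Y)=0$ for every $Q$-module $Y$.
\end{theorem}
\begin{proof}
If (ii) holds, then $\Tor_{n+1}^R(M,Q/T)=0$. So $\Tor_n^R(M,T)$ embeds in
the $Q$-module $\Tor_n^R(M,Q)$, and (i) follows.

Assume (i), and let $L$ be an $n$th syzygy of $M$ in a free resolution.
Then $L\otimes_RT$ is torsion-free for every finite-type overring $T$.
For $n=0$ this is the hypothesis. For $n\ge1$, the module $L$ lies in a
free module $F$, and the kernel of $L\otimes_RT\to F\otimes_RT$ is
$\Tor_n^R(M,T)=0$. Since $T\otimes_RQ=Q$, the maps
$L\otimes_RT\to L\otimes_RQ$ are injective.

Let $a$ be regular and let $I$ be an ideal containing $a$. By Theorem~B,
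$a^{-1}I$ is $L$-pure in $Q$, hence in $a^{-1}R$. Thus $I/aR$ is $L$-pure
in $R/aR$ for all such $I$, which says that $L/aL$ is flat over $R/aR$.
The case $T=R$ shows that $a$ acts injectively on $L$. Therefore
\[
 \Tor^R_{n+j}(M,Y)\cong\Tor_j^R(L,Y)\cong\Tor_j^{R/aR}(L/aL,Y)=0
 \qquad(j>0)
\]
for every $R/aR$-module $Y$. Every torsion module is a directed union of
modules killed by regular elements, so (ii) holds.

In the last assertion necessity is clear. For sufficiency, let $Y$ be any
module and let $Y'$ be its image in $Y\otimes_RQ$. The cokernel of
$Y'\to Y\otimes_RQ$ is torsion, so $\Tor_{n+1}^R(M,Y')=0$. The kernel of
$Y\to Y'$ is also torsion, so $\Tor_{n+1}^R(M,Y)=0$.
\end{proof}

\subsection{Gorenstein flat dimensions of overrings}

Recall that the \emph{Gorenstein flat} modules are the cycles of those
exact complexes $F$ of flat modules for which $E\otimes_RF$ is exact
whenever $E$ is injective. Resolving by them defines $\Gfd_R$. Over every
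ring they are closed under extensions and direct limits
\cite[Corollary~4.12]{SS}. Hence, by \cite[Theorem~2.8]{Bennis},
$\Gfd_RM\le n$ holds if and only if the $n$th syzygy in some, equivalently
every, free resolution of $M$ is Gorenstein flat. In that case
$\Tor_i^R(E,M)=0$ for $i>n$ and $E$ injective. The modules with
$\Gfd_RM\le n$ are closed under direct limits, because the functorial free
resolution commutes with them.

We need the usual horseshoe construction in a slightly flexible form. The
last equality below is known; see \cite{Emmanouil,CET}.

\begin{lemma}\label{lem:horseshoe}
Let $n\ge0$, and let $\mathcal Y$ be a class of $R$-modules such that
every $Y\in\mathcal Y$ has the following properties:
\begin{enumerate}
\item $\Tor_i^R(E,Y)=0$ for $i>n$ and $E$ injective;
\item there is an exact sequence $0\to Y\to W\to Y'\to0$ with
$\fd_RW\le n$ and $Y'\in\mathcal Y$.
\end{enumerate}
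Then $\Gfd_RY\le n$ for all $Y\in\mathcal Y$. In particular,
\begin{equation}\label{eq:sfli}
 \wGgldim R=\sup\{\fd_RE:E\text{ injective}\}.
\end{equation}
\end{lemma}
\begin{proof}
Starting from $Y_0=Y$, choose sequences $0\to Y_j\to W_j\to Y_{j+1}\to0$
as in (ii), and fix a free resolution of each $Y_j$. The horseshoe lemma
gives exact sequences $0\to\Omega^nY_j\to F_j\to\Omega^nY_{j+1}\to0$,
where $F_j$ is an $n$th syzygy of $W_j$ and hence flat. Splice them with
a free resolution of $\Omega^nY_0$. By (i), every cycle $X$ of the
resulting complex has $\Tor_1^R(E,X)=0$ for $E$ injective. So
$\Omega^nY$ is Gorenstein flat.

Taking for $\mathcal Y$ the class of all modules gives the inequality
$\le$ in \eqref{eq:sfli}. The Tor vanishing recalled above gives the
reverse inequality.
\end{proof}

Applying Theorem~\ref{thm:tor} to the injective modules now describes the
Gorenstein flat dimensions of overrings.

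\begin{theorem}\label{thm:regular}
For a ring $R$ and an integer $n\ge0$, the following are equivalent:
\begin{enumerate}
\item $\Gfd_RT\le n$ for every overring $T$;
\item $\Tor_{n+1}^R(E,T)=0$ for every injective module $E$ and every
finite-type overring $T$;
\item $\wGgldim(R/aR)\le n$ for every regular nonunit $a$;
\item $\Gfd_RI\le n$ for every regular ideal $I$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $a$ be a regular nonunit and $E$ an injective $R$-module. Then
$E[a]=\Hom_R(R/aR,E)$ is injective over $R/aR$. Every injective
$R/aR$-module arises in this way, from its injective hull over $R$. Since
$aE=E$, the complex $E\otimes^{\mathbf L}_RR/aR$ has its only homology in
degree one, where it is $E[a]$. Hence
\begin{equation}\label{eq:shift}
 \Tor_{i+1}^R(E,Y)\cong\Tor_i^{R/aR}(E[a],Y)
\end{equation}
for every $R/aR$-module $Y$ and every $i\ge0$.

Clearly (i) implies (ii). If (ii) holds, Theorem~\ref{thm:tor} makes the
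left side of \eqref{eq:shift} zero for $i>n$. So the injective
$R/aR$-modules have flat dimension at most $n$, and \eqref{eq:sfli} gives
(iii).

Assume (iii), and let $I$ be a proper ideal containing a regular element
$a$. The injective $R/aR$-modules have flat dimension at most $n$ over
$R/aR$, hence at most $n+1$ over $R$. Together with \eqref{eq:shift}, this
shows that the class of $R/aR$-modules satisfies the hypotheses of
Lemma~\ref{lem:horseshoe} with bound $n+1$. Thus $\Gfd_R(R/I)\le n+1$ and
$\Gfd_RI\le n$, proving (iv).

Finally, an overring is the directed union of its finitely generated
submodules containing $1$, and these are isomorphic to regular ideals.
So (iv) implies (i).
\end{proof}

To bound the dimensions of all modules, it remains to account for the
$Q$-modules.

\begin{corollary}\label{cor:global}
A ring $R$ satisfies $\wGgldim R\le n+1$ if and only if the conditions of
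Theorem~\ref{thm:regular} hold and $\Gfd_RY\le n+1$ for every
$Q$-module $Y$.
\end{corollary}
\begin{proof}
Use \eqref{eq:sfli}, and apply Theorem~\ref{thm:tor} in degree $n+1$ to
each injective module.
\end{proof}

\begin{proof}[Proof of Theorem A]
Here $Q$ is a field, so all $Q$-modules are flat over $R$. Part (i) is
therefore Theorem~\ref{thm:tor}, and part (ii) follows from
Theorem~\ref{thm:regular} and Corollary~\ref{cor:global}. By (i), we also
have $\wgldim R\le n+1$ if and only if $\fd_RT\le n$ for all finite-type
overrings $T$, or equivalently for all overrings. If $R$ is not a field,
it has a nonzero torsion module, which cannot embed in a flat module. Both
global dimensions are then at least one, and (iii) follows.
\end{proof}

In Corollary~\ref{cor:global} the dimension of a $Q$-module must be
computed over $R$.

\begin{example}
Let $V$ be a discrete valuation ring with quotient field $K$, and let
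$R=V+K\varepsilon$ with $\varepsilon^2=0$. Then every overring of $R$ is
flat and $\wGgldim Q=0$, but $\wGgldim R=\infty$.
\end{example}
\begin{proof}
The only overrings are $R$ and the self-injective Artinian ring
$Q=K[\varepsilon]$. The $R$-module $E=\Hom_V(R,K/V)$ is injective. It maps
onto the nonzero $K$-vector space $\Hom_V(K\varepsilon,K/V)$ with torsion
kernel $K/V$. So $E\otimes_RQ$ is a nonzero $Q$-module killed by
$\varepsilon$, and it has infinite flat dimension. Apply \eqref{eq:sfli}.
\end{proof}

\section{Overrings with a bounded number of generators}\label{sec:bounded}

We now prove Theorem~C. The main work is to build a tower of
finite-dimensional algebras. Each stage involves a generic $q\times q$
matrix, which obstructs coherence, while multiplication by any $r$
elements depends on a number of parameters that is only linear in $q$.
A domain is extracted from the limit at the end.

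Fix $r\ge1$ and a countable field $k$, and put $O=k[[t]]$. In this section
unadorned tensor products are over $k$, and $Y_O$ means $O\otimes Y$.

A module $P$ is \emph{totally reflexive} if $P$ and its dual $P^*$ have
resolutions by finitely generated free modules, their positive Ext groups
into the ring vanish, and $P\to P^{**}$ is bijective. Equivalently, $P$ is
a cycle of an exact complex $F$ of finitely generated free modules with
exact dual. Such a module is Gorenstein flat, because tensoring $F$ with
an injective module $E$ gives $\Hom(F^*,E)$.

\subsection{A sequence that splits over every hyperplane}

For $q\ge2$, let $V$ be the vector space with basis $z_{ij}$, where
$1\le i,j\le q$, and put
\[
 S=S(q)=k\oplus V\quad(V^2=0),\qquad \Phi=(z_{ij}),\qquad
 G=\coker(\Phi:S^q\to S^q).
\]
A \emph{hyperplane subalgebra} of $S_O$ is a subalgebra $O\oplus\ker\phi$,
where $\phi:V_O\to O$ is $O$-linear and surjective. Since $O$ is a
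principal ideal domain, any set of fewer than $q^2$ elements of $S_O$ lies
in a hyperplane subalgebra.

The following sequence is modeled on the almost split sequences of
Auslander and Reiten \cite{AR}.

\begin{lemma}\label{lem:sequence}
There is an exact sequence $0\to Y'\to Y\to Y''\to0$ of finite-dimensional
$S$-modules such that $G\otimes_SY'\to G\otimes_SY$ is not injective, but
$Y'_O\to Y_O$ splits over every hyperplane subalgebra.
\end{lemma}
\begin{proof}
Let $W=k^q$, with standard basis $\epsilon_1,\ldots,\epsilon_q$, and let
\[
 U=\Bigl\{f\in\Hom_k(V,W):\sum_i f(z_{ij})_i=0\text{ for every }j\Bigr\},
\]
where $w_i$ is the $i$th coordinate of $w\in W$. Make $Y'=U\oplus W$ an
$S$-module by $v\cdot f=f(v)$ and $VW=0$. Put $e_1=\epsilon_1$ and $e_i=0$
for $i>1$. Let $Y$ be the quotient of $Y'\oplus Su_1\oplus\cdots\oplus Su_q$,
with the $u_j$ free, by the relations
\[
 \sum_jz_{ij}u_j=e_i\qquad(1\le i\le q).
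\]
These relations are killed by $V$ and their left sides are linearly
independent over $k$. So $Y'$ embeds in $Y$, and we set $Y''=Y/Y'$.

We have $G\otimes_SY=Y^q/\Phi Y^q$, and the tuple $e=(e_1,\ldots,e_q)$
vanishes there. View $W^q$ as the space of $q\times q$ matrices. By the
definition of $U$, the elements of $\Phi(Y')^q\subseteq W^q$ have trace
zero, whereas $e$ has trace one. So $e$ is nonzero in $G\otimes_SY'$.

Let $\phi:V_O\to O$ be surjective. After scaling, $\phi(z_{ab})=1$ for
some $a,b$. Define $f:V_O\to W_O$ by
\[
 f(z_{ib})=e_i-\phi(z_{ib})\epsilon_a,\qquad f(z_{ij})=0\quad(j\ne b).
\]
Then $\sum_if(z_{ib})_i=1-\phi(z_{ab})=0$, so $f\in U_O$. Let $\rho$ be
the $O$-linear map that is the identity on $Y'_O$, is zero on $S_Ou_j$ for
$j\ne b$, and satisfies
\[
 \rho(u_b)=f,\qquad \rho(vu_b)=f(v)+\phi(v)\epsilon_a\quad(v\in V_O).
\]
It respects the relations and commutes with every $v\in\ker\phi$. It
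therefore induces the required retraction $Y_O\to Y'_O$.
\end{proof}

\subsection{A tower of Frobenius algebras}

An algebra $C$ over a ring $D$ is \emph{Frobenius} if it is a finitely
generated free $D$-module and $\Hom_D(C,D)\cong C$ as $C$-modules. This
property is preserved by base change and by composition.

\begin{definition}
Let $C$ be a Frobenius $S(q)$-algebra that is local with residue field
$k$. We call $C$ \emph{thin} if, for all $b_1,\ldots,b_r\in C_O$, there is
an $S_O$-basis of $C_O$ in which the matrices of multiplication by
$b_1,\ldots,b_r$ have all their entries in one hyperplane subalgebra.
\end{definition}

For example, $S(q)$ is thin over itself when $q^2>r$. The next lemma
provides the step of the tower. In it $V'$, $\Phi'$, and $G'$ are the data
attached to $S'=S(q')$.

\begin{lemma}\label{lem:step}
Let $C$ be a thin $S$-algebra. There are an integer $q'\ge2$ and an
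$S\otimes S'$-algebra $B$, containing $S$ as a direct summand over $S$,
such that $C'=C\otimes_SB$ and $B$ have the following properties:
\begin{enumerate}
\item for all $b_1,\ldots,b_r\in C_O$, there is an $S'_O$-basis of $C'_O$
in which these elements act by matrices over $O$;
\item $C'$ is a thin $S'$-algebra;
\item $G'$ is a direct summand of the $S'$-module $G\otimes_SB$;
\item $\Hom_k(S,k)\otimes S'$ is a direct summand of the
$S\otimes S'$-module $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
\step{Step 1: the algebra $B$.}Split the sequence of
Lemma~\ref{lem:sequence} over $k$. Then $s\in S$ acts on $Y=Y'\oplus Y''$
by $(y',y'')\mapsto(sy'+c(s)y'',sy'')$ for certain linear maps
$c(s):Y''\to Y'$. Let $q'$ be arbitrary for the moment, and put
$\Lambda=S\otimes S'$. The free $S'$-module
\[
 Z=(Y'\otimes S')^{q'}\oplus(Y''\otimes S')^{q'}
\]
becomes a $\Lambda$-module under
$s(y',y'')=(sy'+\Phi'c(s)y'',sy'')$. Write $(-)^\vee=\Hom_{S'}(-,S')$, and
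form the trivial extensions
\[
 \Gamma=\Lambda\ltimes Z,\qquad
 B=\Gamma\ltimes\Gamma^\vee
  =\Lambda\oplus Z\oplus Z^\vee\oplus\Lambda^\vee.
\]
The linear form $(\gamma,\lambda)\mapsto\lambda(1)$ makes $B$ Frobenius
over $S'$. Hence $C'$ is Frobenius over $S'$, and it is local with residue
field $k$. The summand $\Lambda^\vee$ gives (iv). Put $d=\dim_kS$. The
rank of $B$ over $S'$ is $m=2d+2q'\dim_kY$, and the ideal
$\mathfrak n=Z\oplus Z^\vee\oplus\Lambda^\vee$ satisfies
$\mathfrak n^2\subseteq\Lambda^\vee$.

\step{Step 2: constant matrices.}Let $H\subseteq S_O$ be a hyperplane
subalgebra. The splitting in Lemma~\ref{lem:sequence} provides an
$O$-linear map $h:Y''_O\to Y'_O$ with $c(s)=sh-hs$ for $s\in H$. The
$S'_O$-linear automorphism $(y',y'')\mapsto(y'+\Phi'hy'',y'')$ of $Z_O$
transforms the action of $H$ into the diagonal action. So $H$ acts by
matrices over $O$ in a suitable $S'_O$-basis of $Z_O$, and also in the
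dual basis of $Z_O^\vee$. The same is true for $\Lambda_O$ and
$\Lambda_O^\vee$. Call the union of these four bases a basis of $B_O$
\emph{adapted to $H$}.

Given $b_1,\ldots,b_r\in C_O$, choose an $S_O$-basis of $C_O$ and a
subalgebra $H$ as in the definition of thinness. The products of this
basis with a basis adapted to $H$ form a basis as required in (i).

\step{Step 3: counting parameters.}Let $n$ be the rank of $C$ over $S$,
and let $b'_1,\ldots,b'_r\in C'_O$. We have $B=S\oplus\mathfrak b$, where
$\mathfrak b$ is the ideal $(S\otimes V')\oplus\mathfrak n$. Let
$b_j\in C_O$ be the reduction of $b'_j$ modulo $\mathfrak b$, and choose
bases for $b_1,\ldots,b_r$ as in Step~2. Over $B_O$, each $b'_j$ acts by
an $n\times n$ matrix with entries of the form
\[
 s+\beta_1+\beta_2,\qquad
 s\in H,\quad\beta_1\in(S\otimes V')_O,\quad\beta_2\in\mathfrak n_O.
\]
Consider the $m\times m$ matrices of these three terms in the adapted
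basis. That of $s$ has entries in $O$. Write
$\beta_1=\sum_{a=1}^d\sigma_av_a$ with $\sigma_a\in S$ and $v_a\in V'_O$.
The entries of its matrix lie in $\sum_aS'_Ov_a=\sum_aOv_a$. Finally,
$\beta_2\mathfrak n_O\subseteq\Lambda_O^\vee$, so the matrix of $\beta_2$
vanishes outside $d$ columns and $d$ rows.

Consequently all entries of the matrices of $b'_1,\ldots,b'_r$ over $S'_O$
lie in the $O$-span of $1$ and at most
\[
 rn^2(d+2dm)=rn^2\bigl(d+4d^2+4dq'\dim_kY\bigr)
\]
further elements. This bound is linear in $q'$ and does not depend on the
$b'_j$. Choose $q'$ so that it is less than $(q')^2$. Then (ii) holds.

\step{Step 4: the generic matrix persists.}Apply the snake lemma to the
action of $\Phi$ on $q$ copies of $0\to Y'\to Y\to Y''\to0$. The
connecting map
\[
 \delta:\ker\bigl(\Phi\mid(Y'')^q\bigr)\longrightarrow G\otimes_SY'
\]
is nonzero by Lemma~\ref{lem:sequence}. For the sequence
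$0\to(Y'\otimes S')^{q'}\to Z\to(Y''\otimes S')^{q'}\to0$, the connecting
map is $\delta\otimes\Phi'$. We obtain an exact sequence
\[
 0\longrightarrow\coker(\delta\otimes\Phi')\longrightarrow G\otimes_SZ
 \longrightarrow(G\otimes_SY'')\otimes(S')^{q'}\longrightarrow0.
\]
It splits over $S'$, since the last term is free. Diagonalizing the
$k$-linear map $\delta$ shows that $G'$ is a summand of the first term.
As $Z$ is a summand of the $\Lambda$-module $B$, this proves (iii).
\end{proof}

Start with $C_1=S_1=S(q_1)$, where $q_1^2>r$, and apply the lemma
repeatedly. This gives thin $S_i$-algebras $C_i$ and inclusions
$C_i\subseteq C_{i+1}=C_i\otimes_{S_i}B_i$. We write $q_i,\Phi_i,G_i$ for
the data attached to $S_i$, and from now on we put
\[
 C=\bigcup_iC_i,\qquad
 D_i=\varinjlim_j\;B_i\otimes_{S_{i+1}}B_{i+1}\otimes_{S_{i+2}}\cdots
 \otimes_{S_j}B_j.
\]
Then $C=C_i\otimes_{S_i}D_i$ is Frobenius over $D_i$, and
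$D_i=B_i\otimes_{S_{i+1}}D_{i+1}$. The ring $C$ is countable and local,
with nil maximal ideal and residue field $k$.

\begin{proposition}\label{prop:limit}
The ring $C$ is not coherent. For all $b_1,\ldots,b_r\in C_O$, every ideal
of $C_O$ generated by a subset of $O[b_1,\ldots,b_r]$ is totally
reflexive.
\end{proposition}
\begin{proof}
\step{Step 1: failure of coherence.}Put $N_i=G_1\otimes_{C_1}C_i$. Since
$N_{i+1}=N_i\otimes_{S_i}B_i$, induction and Lemma~\ref{lem:step}(iii)
show that $G_i$ is a summand of the $S_i$-module $N_i$.

Suppose that the kernel of $\Phi_1$ on $C^{q_1}$ is finitely generated.
Choose $i$ so that its generators lie in $C_i^{q_1}$, and enlarge them to
a finite generating set of the kernel over $C_i$. The exact sequence
\[
 C_i^{\,p}\longrightarrow C_i^{q_1}\xrightarrow{\ \Phi_1\ }C_i^{q_1}
 \longrightarrow N_i\longrightarrow0
\]
begins a free $S_i$-resolution of $N_i$ and remains exact under
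$-\otimes_{S_i}D_i$. So $\Tor_1^{S_i}(N_i,D_i)=0$. By
Lemma~\ref{lem:step}(iv), $E=\Hom_k(S_i,k)$ is a summand of the
$S_i$-module $D_i$. Hence $\Tor_1^{S_i}(G_i,E)=0$.

Drop the index $i$. The kernel of $\Phi$ on $S^q$ is $V^q$, so
$\Tor_1^S(G,E)=\ker(\Phi\mid E^q)/(VE)^q$. Let $z_{12}^*\in E$ be the
coordinate function of $z_{12}$. It is killed by every entry of the first
column of $\Phi$. It does not lie in $VE$, whose elements vanish on $V$.
Thus $(z_{12}^*,0,\ldots,0)$ gives a nonzero class, a contradiction.

\step{Step 2: total reflexivity.}Choose $i$ with
$b_1,\ldots,b_r\in(C_i)_O$, and put $D=(D_{i+1})_O$. By
Lemma~\ref{lem:step}(i), $C_O$ has a $D$-basis whose $O$-span $F$ is
stable under $O[b_1,\ldots,b_r]$. Thus $C_O=F\otimes_OD$, and $D$ is flat
over $O$. The ideal generated by $X\subseteq O[b_1,\ldots,b_r]$ is
\[
 I=\Bigl(\sum_{g\in X}gF\Bigr)\otimes_OD,
\]
which is finitely generated and free over $D$.

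Since $C_O$ is Frobenius over $D$, we have
$\Hom_{C_O}(-,C_O)\cong\Hom_D(-,D)$. Both $I$ and $\Hom_D(I,D)$ have
resolutions by finitely generated free $C_O$-modules that split over $D$,
because their successive syzygies are finitely generated and projective
over $D$. Splice the first resolution with the dual of the second. The
resulting complex has $I$ as a cycle and is split exact over $D$, so its
dual is exact.
\end{proof}

\subsection{Passage to a domain and concluding remarks}

We obtain the domain by intersecting $C_O$ with a dense subfield of
$C_O[1/t]$. Intersections of this kind are a familiar source of examples;
see \cite{HRW}.

\begin{proof}[Proof of Theorem C]
\step{Step 1: the domain.}Let $c_1,c_2,\ldots$ be a $k$-basis of the
maximal ideal of $C$. Since $O$ is uncountable, it contains elements
$\tau_1,\tau_2,\ldots$ that are algebraically independent over $k(t)$.
Put $u_j=c_j+t\tau_j$. The ring $C_O[1/t]$ is local with residue field
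$k((t))$, and $u_j$ has residue $t\tau_j$. So every nonzero polynomial over
$k$ in $t,u_1,u_2,\ldots$ is a unit, and $C_O[1/t]$ contains the field
$K=k(t,u_1,u_2,\ldots)$. Put
\[
 R=K\cap C_O.
\]
Then $R[1/t]=K$. The map $R/tR\to C_O/tC_O=C$ is injective because
$tC_O\cap K=tR$, and surjective because $u_j$ maps to $c_j$. Every nonzero
prime of $R$ contains $t$, and $C$ has only one prime. Hence $R$ is local
of dimension one. Coherence passes to quotients by principal ideals, so
$R$ is not coherent by Proposition~\ref{prop:limit}.

\step{Step 2: descent.}Multiplication by $t$ is bijective on $C_O/R$. This
quotient is therefore a $K$-vector space, and in particular a flat
$R$-module. It follows that $C_O$ is faithfully flat over $R$.

Total reflexivity descends along such a map. Indeed, descent of finite
generation, applied to successive syzygies, shows that the existence of a
resolution by finitely generated free modules descends. For modules with
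such a resolution, $\Hom$ and $\Ext$ commute with flat base change. The
remaining conditions in the definition can thus be checked over $C_O$.

\step{Step 3: the overrings.}Given $x_1,\ldots,x_r\in K$, write
$x_j=b_j/t^e$ with $b_j\in R$, and put $N=R+Rx_1+\cdots+Rx_r$. For
$s\ge1$, the ideal $t^{es}N^s$ of $R$ is generated by monomials in
$t,b_1,\ldots,b_r$. By Proposition~\ref{prop:limit} and Step~2, $N^s$ is
totally reflexive over $R$. Hence the increasing union
$R[x_1,\ldots,x_r]=\bigcup_sN^s$ is Gorenstein flat. Every nonzero ideal
with at most $r+1$ generators is isomorphic to a module of the form $N$,
and so is totally reflexive.
\end{proof}

For ordinary flatness no such example exists. If $(R,\mathfrak m)$ is a
local domain and $0\ne x\in\Frac R$, then $\mathfrak m$ survives in $R[x]$
or in $R[x^{-1}]$. If that ring is flat, it is faithfully flat and equals
$R$. Flatness of the simple overrings thus already forces $R$ to be a
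valuation domain. In the Gorenstein setting, module-finite overrings do
not suffice by \cite[Example~4.9]{Kim}, and overrings with a fixed number
of generators do not suffice by Theorem~C. The domain in Theorem~C must
depend on $r$, since the finite-type overrings taken together determine
the weak Gorenstein global dimension.

\end{document}
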